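\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{coro}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{remark}[theor]{Remark}

\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\V{\mathbf{V}}
\def\P{\mathbf{P}}
\def\K{\mathcal{K}}

\title[Doubling of power series and moments of clans]{Doubling of power series with nonnegative coefficients, and moments of clans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cant\'on, Fern\'andez, Fern\'andez and Maci\'a proved that when the standard deviation of a family of power series
distributions is negligible against the mean, each moment of exponent $p>0$ is asymptotic to the $p$-th power of the mean.
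We prove this in a few lines, by passing to the radius at which the power series doubles its value.
The proof requires only convergence in probability, and so it also answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=\sum_{n=0}^\infty a_nz^n$ be a nonconstant power series with nonnegative coefficients, with $a_0>0$, and with
radius of convergence $0<R\le\infty$. The class of such series is called $\K$. At each radius $t\in(0,R)$, the terms of
the series, divided by their sum, give the law of a random variable $X_t$:
\[
\P(X_t=n)=\frac{a_nt^n}{f(t)},\quad\text{for $n\ge0$.}
\]
These laws are known as \emph{power series distributions}, and $(X_t)$ as the \emph{Khinchin family} of~$f$.
Their use in function theory goes back to Hayman~\cite{Hayman} and Rosenbloom~\cite{Rosenbloom}.

Cant\'on, Fern\'andez, Fern\'andez and Maci\'a~\cite{CFFM} call $f$ a \emph{clan} when $\E(X_t^2)\sim\E(X_t)^2$ as
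$t\uparrow R$. Their central result on clans, Theorem~4.18 of~\cite{CFFM} (see also Theorem~2.4.8 of~\cite{Macia}),
is that this condition on the second moment governs all the others: every clan satisfies
\begin{equation}\label{eq:main}
\lim_{t\uparrow R}\frac{\E(X_t^p)}{\E(X_t)^p}=1,\quad\text{for every $p>0$.}
\end{equation}
For admissible functions and integer $p$, an equivalent statement is Theorem~III of Hayman~\cite{Hayman}.
Moments in the case of entire functions of finite order were studied by Simi\'c~\cite{Simic}.

The purpose of this note is to give a short proof of~\eqref{eq:main}; see Theorem~\ref{thm:moments} in
Section~\ref{section:moments}. We compare $X_t$ with $X_u$, where $f(u)=2f(t)$. The density of the first law with respect to
the second decays exponentially on the scale of the mean of $X_u$, and this turns any power into a bounded function.
The tools are one application each of Chebyshev's inequality, Jensen's inequality and bounded convergence.
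All exponents, finite and infinite $R$, and polynomials are handled at once.

The remaining results are by-products, and the proof of~\eqref{eq:main} does not depend on them.
Proposition~\ref{prop:doubling} characterizes clans by the condition $\E(X_u)\sim\E(X_t)$.
In Section~\ref{section:entire}, this yields a brief proof of another theorem of~\cite{CFFM}, that entire functions in $\K$ of regular
growth are clans.

Lastly, in Section~\ref{section:question} we answer the first of the questions which close~\cite{CFFM}:
if the limit in~\eqref{eq:main} holds for a single positive $p\ne1$, then $f$ is a clan.

\medskip

\noindent\textbf{Notation}. The symbols $\P$, $\E$ and $\V$ stand for probability, expectation and variance, and
$A(t)\sim B(t)$ means that $A(t)/B(t)\to1$ as $t\uparrow R$. Statements of~\cite{CFFM} are numbered as in its arXiv version.
None of them is used in the proofs below.

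\section{Khinchin families and clans}\label{section:families}

Throughout, $f\in\K$ has radius of convergence $R\le\infty$ and Khinchin family $(X_t)_{t\in(0,R)}$.

\subsection{Mean, variance and clans}
Since $t<R$, all the moments of $X_t$ are finite. We write
\[
m_f(t)=\E(X_t)=\frac{tf'(t)}{f(t)}>0,\qquad \sigma_f^2(t)=\V(X_t),\qquad Y_t=\frac{X_t}{m_f(t)}.
\]
Thus $Y_t\ge0$, $\E(Y_t)=1$ and $\E(Y_t^2)=1+\sigma_f^2(t)/m_f(t)^2$.

\begin{defin}[\cite{CFFM}]
The power series $f$ is a \emph{clan} if $\sigma_f(t)/m_f(t)\to0$ as $t\uparrow R$.
\end{defin}

By Chebyshev's inequality, every clan satisfies
\begin{equation}\label{eq:weak}
Y_t\to1\quad\text{in probability, as $t\uparrow R$.}
\end{equation}

\subsection{The doubling radius}
The function $f$ is continuous and strictly increasing on $(0,R)$. So, if $f$ is unbounded there, each $t\in(0,R)$ determines a
unique $u=u(t)\in(t,R)$ with
\[
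f(u)=2f(t).
\]
We call $u$ the \emph{doubling radius} of $t$. Since $t<u<R$, we have $u\uparrow R$ as $t\uparrow R$.

\section{Moments of clans}\label{section:moments}

\subsection{Asymptotics of the moments}
The following is Theorem~4.18 of~\cite{CFFM}, with the hypothesis relaxed to~\eqref{eq:weak}.

\begin{theor}\label{thm:moments}
Let $f\in\K$ have radius of convergence $R\le\infty$. If $f$ is a clan, or merely satisfies~\eqref{eq:weak}, then
\[
\lim_{t\uparrow R}\frac{\E(X_t^p)}{\E(X_t)^p}=1,\quad\text{for every $p>0$.}
\]
\end{theor}

\begin{proof}
By~\eqref{eq:weak}, $a_0/f(t)=\P(Y_t=0)\to0$, so $f$ is unbounded. Let $u$ be the doubling radius of $t$, and put $q=t/u$. Then
\begin{equation}\label{eq:density}
\P(X_t=n)=2q^n\,\P(X_u=n),\quad\text{for $n\ge0$.}
\end{equation}
Summing over $n$ and applying Jensen's inequality, we get
\begin{equation}\label{eq:jensen}
\tfrac12=\E(q^{X_u})\ge q^{m_f(u)}.
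\end{equation}
Hence $q^{X_u}=(q^{m_f(u)})^{Y_u}\le2^{-Y_u}$, and~\eqref{eq:density} gives, for each $p>0$,
\[
\Big|\frac{\E(X_t^p)}{m_f(u)^p}-1\Big|
=2\,\big|\E\big((Y_u^p-1)\,q^{X_u}\big)\big|
\le2\,\E\big(|Y_u^p-1|\,2^{-Y_u}\big).
\]
The function $|y^p-1|\,2^{-y}$ is bounded and continuous on $[0,\infty)$, and vanishes at $y=1$. By~\eqref{eq:weak} and bounded
convergence, the right-hand side tends to $0$ as $t\uparrow R$. Therefore
\begin{equation}\label{eq:moments u}
\E(X_t^p)\sim m_f(u)^p,\quad\text{for every $p>0$.}
\end{equation}
The case $p=1$ reads $\E(X_t)\sim m_f(u)$, and the theorem follows.
\end{proof}

\begin{remark}
(\emph{On the original proof}). In~\cite{CFFM}, the problem is first reduced to integer exponents (Lemma~2.3), to unbounded mean
(Lemmas~3.1 and~4.2), and to factorial moments (Lemma~3.3, Corollaries~3.4 and~3.5). A differential inequality for $m_f$ is
integrated to show that $t+t/m_f(t)$ is eventually less than $R$, and that $f(t+t/m_f(t))/f(t)\to e$ (Lemma~3.2 and the direct
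parts of Theorems~4.10 and~4.16). A Taylor expansion then bounds the factorial moments (Lemma~4.15), and a truncation converts these
bounds into limits.

The idea of comparing $f$ at two nearby radii comes from that proof, and from~\cite{Hayman}. Two changes account for the saving.
We prescribe the value of $f$ at the second radius, so that nothing about that value has to be estimated. And we apply the
hypothesis at the \emph{larger} radius, so that only bounded functions have to be integrated.
\end{remark}

\begin{remark}
(\emph{Related work}). Identity~\eqref{eq:density} is the classical exponential change of measure, and~\eqref{eq:jensen} amounts to
one half of an inequality of Simi\'c~\cite{Simic}, quoted as Lemma~3.2 in~\cite{CFFM}. The principle that, in an exponential family,
weak convergence improves to convergence of moment generating functions appears, for nondegenerate limits, in
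Balkema, Kl\"uppelberg and Resnick~\cite{BKR}. The passage from $t$ to $f^{-1}(2f(t))$, as well as Proposition~\ref{prop:doubling}
below, is in the spirit of de Haan's study of the class $\Gamma$ through inverse functions; see Section~3.10 of~\cite{BGT}.
\end{remark}

\subsection{On the mean at the doubling radius}
The case $p=1$ of~\eqref{eq:moments u} has a converse, which may be compared with Theorem~4.10 of~\cite{CFFM}.

\begin{prop}\label{prop:doubling}
A power series $f\in\K$ is a clan if and only if $f$ is unbounded on $(0,R)$ and $m_f(u(t))\sim m_f(t)$ as $t\uparrow R$.
\end{prop}

For instance, $f(z)=e^z$ has $m_f(t)=t$ and $u(t)=t+\ln2$, and is a clan. The series $f(z)=1/(1-z)$ has $m_f(t)=t/(1-t)$ and
$u(t)=(1+t)/2$, so that $m_f(u(t))\sim2m_f(t)$, and is not.

\begin{proof}[Proof of Proposition \textup{\ref{prop:doubling}}]
The direct part was obtained in the proof of Theorem~\ref{thm:moments}.

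For the converse, note that~\eqref{eq:density} and~\eqref{eq:jensen} use only that $f(u)=2f(t)$.
Put $h=\ln(u/t)>0$ and $m=m_f(t)$. From~\eqref{eq:density} and $\E(X_t-m)=0$, we have
\[
2\,(m_f(u)-m)=\E\big((X_t-m)\,e^{hX_t}\big)=\E\big((X_t-m)(e^{hX_t}-e^{hm})\big)\ge h\,\sigma_f^2(t),
\]
because the derivative of $e^{hx}$ is at least $h$ for $x\ge0$. By~\eqref{eq:jensen}, $h\,m_f(u)\ge\ln2$. Thus
\[
\frac{\sigma_f^2(t)}{m_f(t)^2}\le\frac{2}{\ln2}\,\frac{m_f(u)}{m_f(t)}\Big(\frac{m_f(u)}{m_f(t)}-1\Big),
\]
and the right-hand side tends to $0$.
\end{proof}

\section{Entire functions of regular growth and clans}\label{section:entire}

Let $\rho>0$. A continuously differentiable function $\rho(t)$ on $(0,\infty)$ is a \emph{proximate $\rho$-order} if
$\rho(t)\to\rho$ and $\rho'(t)\,t\ln t\to0$ as $t\to\infty$.

\begin{theor}[Theorem~5.9 of \cite{CFFM}]\label{thm:regular}
Let $f\in\K$ be entire, let $\rho,\tau>0$, and let $V(t)=t^{\rho(t)}$, where $\rho(t)$ is a proximate $\rho$-order.
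As $t\to\infty$, the conditions
\[
\textup{(a)}\quad\ln f(t)\sim\tau V(t),\qquad\qquad\textup{(b)}\quad m_f(t)\sim\tau\rho V(t)
\]
are equivalent, and they imply that $f$ is a clan.
\end{theor}

As explained in~\cite{CFFM}, the case of constant $\rho(t)$ goes back to P\'olya and Szeg\H{o}~\cite{PolyaSzego}, and the passage
from (b) to the clan property to Simi\'c~\cite{Simic}. For (a)~$\Rightarrow$~(b) we repeat the standard monotone density argument,
which is also the one in~\cite{CFFM}. The doubling radius enters in the last step.

\begin{proof}[Proof of Theorem \textup{\ref{thm:regular}}]
We have $V(t)\to\infty$ and $tV'(t)/V(t)\to\rho$. Since $m_f(t)=t(\ln f)'(t)$, L'H\^opital's rule shows that (b) implies (a).

Assume (a), and fix $\lambda>0$. Integration of $V'/V$ gives $V(\lambda t)/V(t)\to\lambda^\rho$, while Jensen's inequality gives
$\lambda^{m_f(t)}\le\E(\lambda^{X_t})=f(\lambda t)/f(t)$. Hence
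\[
\limsup_{t\to\infty}\frac{m_f(t)\ln\lambda}{V(t)}\le\tau(\lambda^\rho-1).
\]
Divide by $\ln\lambda$. Letting $\lambda\downarrow1$, we get $\limsup m_f/V\le\tau\rho$, and letting $\lambda\uparrow1$, we get
$\liminf m_f/V\ge\tau\rho$. This is (b).

Together, (a) and (b) give $m_f(t)\sim\rho\ln f(t)$, and so
\[
m_f(u(t))\sim\rho\,(\ln f(t)+\ln2)\sim m_f(t).
\]
By Proposition~\ref{prop:doubling}, $f$ is a clan.
\end{proof}

\section{A question on moments}\label{section:question}

Question (1) in Section~6 of~\cite{CFFM} asks whether $f$ must be a clan when $\E(X_t^p)\sim\E(X_t)^p$ for some $p\in(1,2)$.
Because Theorem~\ref{thm:moments} needs only~\eqref{eq:weak}, the answer is yes.

\begin{coro}
For $f\in\K$, the following are equivalent\textup{:}
\begin{enumerate}
\item[\textup{(i)}] $f$ is a clan\textup{;}
\item[\textup{(ii)}] $\E(X_t^p)\sim\E(X_t)^p$ as $t\uparrow R$, for some $p>0$ with $p\neq1$\textup{;}
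\item[\textup{(iii)}] $X_t/\E(X_t)\to1$ in probability as $t\uparrow R$.
\end{enumerate}
\end{coro}

\begin{proof}
Statement (i) is the case $p=2$ of (ii), and (iii) implies (i) by Theorem~\ref{thm:moments}.

Assume (ii), and let $\psi(y)=y^p-1-p(y-1)$, for $y\ge0$. This function is strictly convex or strictly concave, and
$\psi(1)=\psi'(1)=0$. So $\psi$ does not change sign, and $|\psi|$ is strictly decreasing on $[0,1]$ and strictly increasing
on $[1,\infty)$. For $0<\varepsilon<1$, put $c=\min\{|\psi(1-\varepsilon)|,|\psi(1+\varepsilon)|\}>0$. Since $\E(Y_t)=1$,
\[
c\;\P(|Y_t-1|\ge\varepsilon)\le\E(|\psi(Y_t)|)=|\E(Y_t^p)-1|.
\]
The right-hand side tends to $0$ as $t\uparrow R$, which proves (iii).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BKR}
Balkema, A.\,A., Kl\"uppelberg, C. and Resnick, S.\,I.:
Limit laws for exponential families.
\emph{Bernoulli} \textbf{5} (1999), no.~6, 951--968.

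\bibitem{BGT}
Bingham, N.\,H., Goldie, C.\,M. and Teugels, J.\,L.:
\emph{Regular variation}.
Encyclopedia of Mathematics and its Applications 27, Cambridge University Press, Cambridge, 1987.

\bibitem{CFFM}
Cant\'on, A., Fern\'andez, J.\,L., Fern\'andez, P. and Maci\'a, V.\,J.:
Growth of power series with nonnegative coefficients, and moments of power series distributions.
\emph{Publ. Mat.} \textbf{70} (2026), 161--201. Also arXiv:2401.14473.

\bibitem{Hayman}
Hayman, W.\,K.:
A generalisation of Stirling's formula.
\emph{J. Reine Angew. Math.} \textbf{196} (1956), 67--95.

\bibitem{Macia}
Maci\'a, V.\,J.:
\emph{The theory of Khinchin families}.
Ph.D. thesis, Universidad Aut\'onoma de Madrid, 2024. Also arXiv:2503.14157.

\bibitem{PolyaSzego}
P\'olya, G. and Szeg\H{o}, G.:
\emph{Problems and theorems in analysis. Vol. II}.
Springer, New York-Heidelberg, 1976.

\bibitem{Rosenbloom}
Rosenbloom, P.\,C.:
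Probability and entire functions.
In \emph{Studies in mathematical analysis and related topics}, pp.~325--332.
Stanford Univ. Press, Stanford, CA, 1962.

\bibitem{Simic}
Simi\'c, S.:
On moments of the power series distributions.
\emph{Open Stat. Prob. J.} \textbf{1} (2009), 3--6.

\end{thebibliography}

\end{document}
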